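# A Brenier theorem for stochastic ballistic transport with non-quadratic Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barton and Ghoussoub proved a duality formula for stochastic ballistic transport and described optimizers through a sequence of approximate potentials. We prove that an exact potential exists. For strictly convex superlinear Lagrangians satisfying a doubling condition, every dual maximizing sequence converges, up to constants, to one classical solution $\psi$ of the Hamilton–Jacobi–Bellman equation on $[0,T)\times\mathbb R^d$. This function gives both the optimal drift and the initial Brenier map. No regularity of the marginals is assumed. We prove the analogous result for the Mikami–Thieullen problem with arbitrary marginals of finite cost. Finally, we show that among Lagrangians of growth $|u|^p$, attainment of the dual by a terminal *function* is guaranteed exactly when $p\le2$.

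## 1. Introduction

### 1.1 Setting

Fix $T>0$ and $L:[0,T]\times\mathbb R^d\times\mathbb R^d\to[0,\infty)$. We use two hypotheses.

**(H1)** $L(t,x,u)$ is continuous and convex in $u$, $L(\cdot,\cdot,0)$ is bounded, and $L(t,x,u)/|u|\to\infty$ as $|u|\to\infty$, uniformly in $(t,x)$.

**(H2)** $L$ is strictly convex in $u$, the derivatives $\nabla_xL,\nabla_uL$ exist and are continuous, and for some $K\ge2$,
$$|\nabla_xL|+(1+|u|)\,|\nabla_uL|\le K(1+L).$$

Examples are $|u|\log(1+|u|)$ and $a(t,x)|u-c(t,x)|^p+U(t,x)$ for any $p>1$, where $a,c,U\in C^1_b$, $\inf a>0$ and $U\ge0$.

A *controlled process* is a process $X_t=X_0+\int_0^t\beta_s\,ds+W_t$ on some filtered probability space, with $W$ a Brownian motion and $\beta$ progressively measurable, whose action
$$\Lambda(X)=\int_0^TL(t,X_t,\beta_t)\,dt$$
is integrable. We use the same term on subintervals of $[0,T]$. The fixed-end cost of [MT] and the ballistic cost $\underline B^s_T$ of [BG] are
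$$\mathsf C(\nu_0,\nu)=\inf\{\mathbb E\Lambda(X):X_0\sim\nu_0,\ X_T\sim\nu\},$$
$$\mathsf B(\mu,\nu)=\inf\{\mathbb E[V\cdot X_0+\Lambda(X)]:V\sim\mu,\ X_T\sim\nu\}.$$
Those papers use the natural filtration of $X$. The values are the same, since conditioning $\beta$ on that filtration does not increase the expected action.

For the ballistic problem we assume conjugate moments.

**(M)** For some $r\in[1,\infty)$ and $c>0$ we have $L\ge c|u|^r-C$, the measure $\nu$ has a finite moment of order $r$, and $\mu$ has a finite moment of order $r'=r/(r-1)$. For $r=1$ this means that $\mu$ has compact support.

Let $H(t,x,z)=\sup_u\{u\cdot z-L(t,x,u)\}$. A *classical solution* is a $C^{1,2}$ solution of
$$\partial_t\psi+\tfrac12\Delta\psi+H(t,x,\nabla\psi)=0.\tag{HJB}$$
For Borel $f:\mathbb R^d\to[-\infty,\infty)$ put
$$\Psi_f(t,x)=\sup\mathbb E\Big[f(Y_T)-\int_t^TL(s,Y_s,\beta_s)\,ds\Big],$$
the supremum being over controlled processes with $Y_t=x$ and $f(Y_T)\in L^1$. For $f\in L^1(\nu)$, the dual functional of [BG] is
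$$D(f)=\int f\,d\nu-\int\phi_f\,d\mu,\qquad \phi_f(v)=\sup_x\{\Psi_f(0,x)-v\cdot x\}.$$
Let $\mathcal G$ be the set of continuous real functions that are bounded above and have at most polynomial growth. Convergence *in $C^{0,1}_{\rm loc}$* means locally uniform convergence of functions and of their spatial gradients.

### 1.2 Previous results

In the deterministic problem, [BG, Theorem 3] describes the optimizer by a concave potential and the Hamiltonian flow. The stochastic results are weaker.

* [BG, Theorem 4] proves $\mathsf B=\sup D$ for compactly supported $\mu$ and $L$ of at least quadratic growth.
* [BG, Corollary 4] assumes also that $\mu$ is absolutely continuous. It describes the optimal drift as an almost sure limit of feedbacks from approximate potentials, and $V$ as the gradient at $X_0$ of a separate concave function $\bar\psi$.
* The remark after that corollary notes that $\bar\psi$ cannot be identified with $\psi(0,\cdot)$ without a regularity theorem.

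For the fixed-end problem, duality is due to Mikami and Thieullen [MT], with extensions in [TT, M]. For general $L$, the best description of the optimizer that I know is [M, Proposition 1 and Corollary 1]. There the optimal drift is Markovian, is unique on the support of the marginal flow, and is an almost everywhere limit of $\nabla_zH(t,X_t,\nabla\psi_n(t,X_t))$ along a maximizing subsequence. No limiting solution of (HJB) is obtained.

Exact potentials are known in more special situations.

* For quadratic $L$, the Hopf–Cole transform reduces the problem to the Schrödinger system; see [L]. Porretta [P] constructs weak solutions for Hamiltonians of quadratic growth and smooth positive marginals.
* Dual attainment has recently been proved for other problems with quadratic drift cost: the Schrödinger–Bass problem [HLMPT, HPT] and the mean field Schrödinger problem [HT].
* The problem with a free end time is treated in [DGKP], for bounded drifts or subquadratic $L$.
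* Beiglböck, Pammer, Riess and Schrott [BPRS] obtain dual maximizers in $L^1$ for weak transport costs satisfying a boundedness and a continuity condition. Their method is adapted to branching diffusions in [CRT].

Theorem D below shows that for superquadratic $L$ an $L^1$ maximizer need not exist in our problem.

### 1.3 Results

We first remove the compact support and quadratic growth assumptions from the duality. The proof uses standard convex analysis; see [HPT] for related dualities for infimal convolutions.

**Theorem A.** Assume (H1) and (M). Then $\mathsf B(\mu,\nu)>-\infty$, the infimum is attained when finite, and
$$\mathsf B(\mu,\nu)=\sup\{D(f):f\in\mathcal G\cap L^1(\nu)\}.$$
If $r=1$, Lipschitz functions $f$ suffice.

The main result is the following.

**Theorem B.** Assume (H1), (H2), (M) and $\mathsf B(\mu,\nu)<\infty$. There is a classical solution $\psi$ on $[0,T)\times\mathbb R^d$ with the following properties, where $\psi_0=\psi(0,\cdot)$.

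1. For every sequence $f_n\in\mathcal G\cap L^1(\nu)$ with $D(f_n)\to\mathsf B(\mu,\nu)$,
$$\Psi_{f_n}-\Psi_{f_n}(T/2,0)\to\psi\quad\text{in }C^{0,1}_{\rm loc}([0,T)\times\mathbb R^d).$$
2. Every optimal pair $(V,X)$ satisfies
$$dX_t=\nabla_zH(t,X_t,\nabla\psi(t,X_t))\,dt+dW_t.\tag{1}$$
Up to an additive constant, $\psi$ is the only classical solution with this property.
3. The concave envelope $k$ of $\psi_0$ is finite. Every optimal pair satisfies, almost surely,
$$X_0\in\Gamma:=\{\psi_0=k\},\qquad V=\nabla\psi_0(X_0)=\nabla k(X_0).$$
4. Suppose $\mu$ has a density $m$, and put $k_*(v)=\inf_x\{v\cdot x-k(x)\}$. A pair with $V\sim\mu$ is optimal if and only if $X_0=\nabla k_*(V)$ and (1) holds. The optimal pair is unique in law, and $X_0$ has density
$$\mathbf 1_\Gamma\; m(\nabla\psi_0)\,\det(-D^2\psi_0).$$

Part 3 resolves the identification left open in [BG]. It also shows that the initial Brenier map is the restriction of a $C^1$ map, even for singular $\mu$.

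**Theorem C.** Assume (H1) and (H2). Let $\nu_0,\nu$ be any probability measures with $\mathsf C(\nu_0,\nu)<\infty$. The optimal process is unique in law. It satisfies (1) for a classical solution $\psi$ on $(0,T)\times\mathbb R^d$, which is unique up to a constant. Moreover,
$$\mathsf C(\nu_0,\nu)=\sup_{f\in\mathcal G\cap L^1(\nu)}\Big\{\int f\,d\nu-\int\Psi_f(0,\cdot)\,d\nu_0\Big\},\tag{2}$$
and along every maximizing sequence, $\Psi_{f_n}$ converges to $\psi$ in $C^{0,1}_{\rm loc}((0,T)\times\mathbb R^d)$ after subtracting constants.

In general these theorems cannot be extended to $t=T$.

**Theorem D.**

(a) In Theorem B, suppose that $1<r\le2$ and $L\le C(1+|u|^r)$. Then $D(f)=\mathsf B(\mu,\nu)$ for some Borel $f\in L^1(\nu)$.

(b) Let $L=|u|^p/p$ with $p>2$. For every $d$, $T$ and compactly supported $\mu$, there is a measure $\nu$, equivalent to Lebesgue measure and with all moments finite, such that $\mathsf B(\mu,\nu)$ is finite and $D(f)<\mathsf B(\mu,\nu)$ for every Borel $f\in L^1(\nu)$.

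Part (a) follows the Komlós method of [BPRS] and is included to locate the threshold.

**Scope.** The bound on $\nabla_uL$ in (H2) is not assumed in [BG] or [M]. It allows every power $p>1$ but excludes, for example, exponential growth. The deterministic and maximizing problems of [BG] are not treated here.

**Method.** We never estimate the terminal data $f_n$. Instead we shift the optimal process without changing its endpoint, so that $f_n$ cancels from the comparison. This bounds $\Psi_{f_n}$ from below. Comparison with Brownian motion gives a local $L^1$ bound, and a gradient estimate that is linear in the oscillation turns these two bounds into compactness.

Besides standard stochastic calculus and interior estimates for the heat equation, we use two published facts.

**(F1)** Under (H1), on any time interval, $\mathsf C$ is jointly weakly lower semicontinuous and is attained when finite [M, Proposition 1 and Lemma 1].

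**(F2)** Two weak solutions of $dX=b(t,X)dt+dW$ on $[0,T']$ with the same initial law, both satisfying $\int_0^{T'}|b(t,X_t)|^2dt<\infty$ almost surely, have the same law [KS, Proposition 5.3.10].

## 2. Proof of Theorem A

**Weak duality.** Let $Y$ be a controlled process with $f(Y_T)\in L^1$, and let $V\sim\mu$ with $V\cdot Y_0\in L^1$. Conditioning on $Y_0$ gives
$$\mathbb E[f(Y_T)-\Lambda(Y)\mid Y_0]\le\Psi_f(0,Y_0)\le\phi_f(V)+V\cdot Y_0 .$$
Hence, for every such Borel $f$,
$$\mathbb E[f(Y_T)-\Lambda(Y)-V\cdot Y_0]\le\int\phi_f\,d\mu.\tag{3}$$

**Compactness.** Write $X_0=X_T-W_T-\int_0^T\beta\,dt$. If $r>1$, then
$$\|X_0\|_r\le\|X_T\|_r+C(1+\mathbb E\Lambda)^{1/r}.$$
If $r=1$, superlinearity gives $|X_0|\le|X_T|+|W_T|+\varepsilon\Lambda+C_\varepsilon$ for every $\varepsilon>0$. In both cases
$$\mathbb E|V\cdot X_0|\le\tfrac12\mathbb E\Lambda+C(1+\|X_T\|_r).\tag{4}$$
Thus $D\le\mathsf B$ by (3). Also $F(\rho):=\mathsf B(\mu,\rho)>-\infty$ on the Wasserstein space $\mathcal P_r$.

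Take pairs $(V_n,X^n)$ with costs bounded above and terminal laws converging to $\rho$ in $\mathcal P_r$. By (4), their expected actions are bounded, so $(V_n,X^n_0)$ is tight. The variables $V_n\cdot X_0^n$ are uniformly integrable. For $r>1$ this follows from Hölder's inequality, since $|V_n|^{r'}$ has a fixed integrable law. For $r=1$ it follows from the pointwise bound on $|X_0|$.

Let $\pi$ be a limit law of $(V_n,X_0^n)$, with second marginal $\pi_2$. By (F1), $\int v\cdot x\,d\pi+\mathsf C(\pi_2,\rho)$ is at most the lower limit of the costs along the corresponding subsequence. Gluing $\pi$ to an optimizer for $\mathsf C(\pi_2,\rho)$ realizes this value. So $F$ is lower semicontinuous and is attained when finite. It is convex, since pairs can be mixed by a coin toss at time $0$.

**Duality.** Pair signed measures of finite $r$-th moment with continuous functions of growth $O(1+|x|^r)$. For $r=1$ we may use Lipschitz functions instead. In the resulting weak topology, $\mathcal P_r$ is closed and carries its Wasserstein topology. The Fenchel–Moreau theorem gives
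$$F(\nu)=\sup_f\Big\{\int f\,d\nu-F^*(f)\Big\}.$$
Since $F^*(f\wedge j)\le F^*(f)$, we may restrict to $f$ bounded above. Such $f$ lie in $\mathcal G\cap L^1(\nu)$, and $\Psi_f$ is finite.

It remains to show $F^*(f)\ge\int\phi_f\,d\mu$. Choose $x_i$ so that the points $(x_i,\Psi_f(0,x_i))$ are dense in the graph of $\Psi_f(0,\cdot)$. Given $V$, start at the first of $x_1,\dots,x_j$ that maximizes $\Psi_f(0,x_i)-V\cdot x_i$, and follow an $\varepsilon$-optimal process from there. The terminal law lies in $\mathcal P_r$, so
$$F^*(f)\ge\int\max_{i\le j}\{\Psi_f(0,x_i)-v\cdot x_i\}\,d\mu(v)-\varepsilon .$$
Let $\varepsilon\to0$ and $j\to\infty$. ∎

## 3. Interior estimates

From now on (H1) and (H2) hold. Integrating the bounds on the derivatives of $\log(1+L)$ gives
$$1+L(t,x+h,u+h')\le e^{K(|h|+|h'|)}\big(1+L(t,x,u)\big),\qquad 1+L(t,x,u)\le C(1+|u|)^K.\tag{5}$$
The function $H$ and its derivatives in $(x,z)$ are continuous. The Fenchel gap
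$$G(t,x,u,z)=L(t,x,u)+H(t,x,z)-u\cdot z\ge0$$
vanishes exactly when $u=\nabla_zH(t,x,z)$, or equivalently $z=\nabla_uL(t,x,u)$. At such points $\nabla_xH=-\nabla_xL$.

Write $Q_\rho(t_0,x_0)=[t_0,t_0+\rho^2]\times\bar B_\rho(x_0)$. The next lemma is a Bernstein estimate of the type found by Souplet and Zhang [SZ] for power Hamiltonians.

**Lemma 1.** Let $\psi$ be a classical solution on $[0,T)\times\mathbb R^d$. If $\rho\le1$ and $t_0+\rho^2<T$, then
$$|\nabla\psi(t_0,x_0)|\le C\rho^{-K}\Big(1+\max_{Q_\rho(t_0,x_0)}\psi-\psi(t_0,x_0)\Big),$$
where $C$ depends only on $d$ and $L$.

*Proof.* By continuity we may assume $t_0>0$. We may also assume $\nabla\psi(t_0,x_0)\neq0$; let $e$ be its direction. Put
$$w=\partial_e\psi,\qquad U=1+\max_{Q_\rho}\psi-\psi,\qquad b=\nabla_zH(t,x,\nabla\psi),\qquad \ell=L(t,x,b),$$
and $\mathcal A=\partial_t+\frac12\Delta+b\cdot\nabla$. Equation (HJB) and its derivative give
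$$\mathcal AU=-\ell,\qquad \mathcal Aw=e\cdot\nabla_xL(t,x,b)\ge-K(1+\ell),$$
the second in the sense of distributions.

Let $\zeta=1-\rho^{-2}(|x-x_0|^2+t-t_0)$, and let $S>0$ be the maximum of $w\zeta^K/U$ on $\{t\ge t_0,\ \zeta\ge0\}$. It is attained at a point $P$ where $\zeta>0$. With $\varphi=SU\zeta^{-K}$, the function $w-\varphi$ has its maximum over $\{t\ge t_0,\ \zeta>0\}$ at $P$. Therefore
$$-K(1+\ell)\le\mathcal A\varphi\quad\text{at }P.\tag{6}$$
To justify (6) without third derivatives, note that $w$, $\nabla w$ and the distribution $(\partial_t+\frac12\Delta)w$ are continuous. Make the maximum strict by a quartic perturbation and mollify $w$. At the resulting maximum points, the time derivative and the Laplacian of the difference are nonpositive. Pass to the limit and use $\nabla w(P)=\nabla\varphi(P)$.

At $P$ put $N=S\zeta^{-K}$, $a=(\rho\zeta)^{-1}\ge1$ and $z=\nabla\psi$. Direct differentiation gives
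$$\mathcal A\varphi\le N\big[-\ell+Ca^2(1+|b|)U+Ca|z|\big].$$
Since $U\ge1$, (6) yields
$$1+\ell\le \frac{K(1+\ell)}N+Ca^2(1+|b|)U+Ca|z|.\tag{7}$$

We have $NU=w\le|z|$, and (H2) gives $(1+|b|)|z|\le K(1+\ell)$. Hence
$$(1+|b|)U\le K(1+\ell)/N.$$
By (5), $N\le|z|\le C(1+|b|)^K$, and so
$$|z|\le\frac{K(1+\ell)}{1+|b|}\le C(1+\ell)N^{-1/K}.$$
Dividing (7) by $1+\ell$ gives $1\le C(a^2N^{-1}+aN^{-1/K})$. As $K\ge2$, this forces $N\le Ca^K$, that is, $S\le C\rho^{-K}$. Finally, $w\le SU$ at $(t_0,x_0)$. ∎

**Lemma 2.** Let $\psi_n$ be classical solutions on $[0,T)\times\mathbb R^d$, and let $I=(0,T)$ or $I=[0,T)$. Suppose that for every compact $J\subset I$ and all large $R$,
$$\inf_n\ \inf_{J\times B_R}\psi_n>-\infty,\qquad \sup_n\ \sup_{t\in J}\int_{B_R}\psi_n(t,y)\,dy<\infty.$$
Then a subsequence converges in $C^{0,1}_{\rm loc}(I\times\mathbb R^d)$ to a classical solution.

*Proof.* Fix $Q_\rho=Q_\rho(t_0,x_0)\subset I\times\mathbb R^d$ with $\rho\le1$. After adding a constant independent of $n$, we have $\psi_n\ge0$ on $Q_\rho$, and the integral of $1+\psi_n$ over each time slice of $Q_\rho$ is at most a constant $A$. Put $M(s)=1+\max_{Q_s}\psi_n$.

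Let $s<s'\le\rho$ and $h=s'-s$, and let $(t,x)\in Q_s$ realize $M(s)$. For $y\in B_{h/2}(x)$ we have $Q_{h/2}(t,y)\subset Q_{s'}$, so Lemma 1 gives $|\nabla\psi_n(t,y)|\le Ch^{-K}M(s')$. Averaging over $B_{\theta h^K}(x)$, with $\theta\le\frac12$, gives
$$M(s)\le C\theta M(s')+C\theta^{-d}h^{-Kd}A.$$
Choose $\theta$ with $C\theta\le2^{-Kd-1}$ and iterate along $s_j=\rho(1-2^{-j-1})$. Since $M(\rho)<\infty$, we get $M(\rho/2)\le C\rho^{-Kd}A$.

Thus $\psi_n$ is locally uniformly bounded. By Lemma 1, so are $\nabla\psi_n$ and $H(t,x,\nabla\psi_n)$. Interior estimates for the heat equation with bounded source give local Hölder bounds on $\psi_n$ and $\nabla\psi_n$. If $0\in I$ they hold up to $t=0$, because the equation runs backward in time.

By Arzelà–Ascoli, a subsequence converges in $C^{0,1}_{\rm loc}$ to a distributional solution $\psi$. Its source $H(t,x,\nabla\psi)$ is continuous and locally Hölder in $x$, locally uniformly in $t$. Hence $\psi\in C^{1,2}$. ∎

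## 4. Value functions

For a controlled process $Y$ with drift $\beta$ and a solution $\psi$, write $L_s=L(s,Y_s,\beta_s)$ and $G_s=G(s,Y_s,\beta_s,\nabla\psi(s,Y_s))$. Itô's formula reads
$$d\psi(s,Y_s)=(L_s-G_s)\,ds+\nabla\psi(s,Y_s)\cdot dW_s.\tag{8}$$

**Lemma 3.** Let $f\in\mathcal G$. Then $\psi=\Psi_f$ is a classical solution on $[0,T)\times\mathbb R^d$. For stopping times $\sigma\le\sigma'\le T$ and every controlled process $Y$ on $[\sigma,T]$,
$$\mathbb E\Big[\psi(\sigma',Y_{\sigma'})+\int_\sigma^{\sigma'}(G_s-L_s)\,ds\ \Big|\ \mathcal F_\sigma\Big]\le\psi(\sigma,Y_\sigma).\tag{9}$$
If $f\in C_b^\infty$, then $\psi$ and $\nabla\psi$ are bounded and continuous up to $T$. In general there are $f_j\in C_b^\infty$ with $f_j\downarrow f$ and $\Psi_{f_j}\downarrow\Psi_f$.

*Proof.* First let $f\in C_b^\infty$. We use the usual truncation of controls. The function
$$H^R(t,x,z)=\max_{|u|\le R}\{u\cdot z-L(t,x,u)\}$$
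is globally Lipschitz in $(x,z)$. The contraction principle applied to Duhamel's formula gives a classical solution $\psi^R$ for $H^R$ with terminal value $f$. Both $\psi^R$ and $\nabla\psi^R$ are bounded and continuous up to $T$.

By Itô's formula, $\psi^R$ is the value function for drifts bounded by $R$. An optimal process exists by Girsanov's theorem. Comparison with zero drift bounds its expected action by $2\|f\|_\infty+T\sup L(\cdot,\cdot,0)$. Translating it by a constant vector and using (5), we get
$$\psi^R(t,x+h)\ge\psi^R(t,x)-C|h|\qquad(|h|\le1),$$
with $C$ independent of $R$. By superlinearity, $H^R=H$ on $\{|z|\le C\}$ for large $R$. Then $\psi^R$ solves (HJB), and (8) shows that $\psi^R=\Psi_f$ and that (9) holds with equality.

Now let $f\in\mathcal G$. Choose $f_j\in C_b^\infty$ decreasing to $f$, by truncation from below, sup-convolution and mollification. Zero drift shows that $\Psi_f$ is locally bounded below.

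Fix $(t,x)$ and take $1/j$-optimal processes for $\Psi_{f_j}(t,x)$. Their expected actions are bounded, so their terminal laws $\rho_j$ converge along a subsequence to some $\rho$. We have
$$\limsup_j\int f_j\,d\rho_j\le\inf_i\int f_i\,d\rho=\int f\,d\rho.$$
With (F1), this gives $\lim_j\Psi_{f_j}(t,x)\le\Psi_f(t,x)$. Hence $\Psi_{f_j}\downarrow\Psi_f$.

By Lemma 2, the convergence holds in $C^{0,1}_{\rm loc}([0,T)\times\mathbb R^d)$ and $\Psi_f$ is classical. Inequality (9) follows by monotone convergence, with Fatou's lemma for the gap. ∎

## 5. Convergence of maximizing sequences

**Proposition 4.** Let $X$ be a controlled process. Let $f_n\in\mathcal G$ satisfy $f_n(X_T)\in L^1$, put $\psi_n=\Psi_{f_n}$, and suppose
$$\delta_n:=\mathbb E[\psi_n(0,X_0)-f_n(X_T)+\Lambda(X)]\to0.$$

(i) The sequence $\psi_n-\psi_n(T/2,0)$ converges in $C^{0,1}_{\rm loc}((0,T)\times\mathbb R^d)$ to a classical solution $\psi$, and $X$ satisfies (1). Up to a constant, $\psi$ is the only classical solution for which $X$ satisfies (1).

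(ii) Suppose also that there are an integrable random vector $V$ and random variables $\eta_n$, bounded in $L^1$, with
$$\psi_n(0,x)\le\psi_n(0,X_0)+V\cdot(x-X_0)+\eta_n\quad\text{for all }x.\tag{10}$$
Then $\psi$ is classical on $[0,T)\times\mathbb R^d$, and the convergence holds there.

*Proof.* **Step 1: normalization.** Choose $R_0$ so that $E_0=\{|X_0|\le R_0\}$ has positive probability, and let $\mathbb P'=\mathbb P(\cdot\mid E_0)$. Since $E_0\in\mathcal F_0$, $X$ is a controlled process under $\mathbb P'$.

By (9), the variable whose mean is $\delta_n$ has nonnegative conditional expectation given $\mathcal F_0$. Its mean $\delta_n'$ under $\mathbb P'$ therefore also tends to $0$. Add constants to $f_n$ so that
$$\mathbb E'f_n(X_T)=0 .$$
Fix $T'<T$. Constants below may depend on $X$, $T'$ and $R$, but not on $n$.

**Step 2: the minima are bounded.** Take any $R>R_0$ so large that $\tau=\inf\{t:|X_t|\ge R\}$ satisfies $\mathbb P'(\tau\le T)\le\frac14$. Put
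$$m_n(t)=\min_{\bar B_R}\psi_n(t,\cdot),$$
and let $y_n(t)$ be a Borel choice of minimizer. We claim that
$$\max_{[0,T']}|m_n|\le C.\tag{11}$$

Fix $t\le T'$, let $\sigma=t\wedge\tau$, and define
$$Y_s=X_s+\frac{T-s}{T-\sigma}\,\big(y_n(\sigma)-X_\sigma\big),\qquad\sigma\le s\le T.$$
Then $Y_\sigma=y_n(\sigma)$ and $Y_T=X_T$. The position has changed by at most $2R$, and the drift by at most $2R/(T-T')$. By (5), the expected action of $Y$ is at most $C$. Applying (9) to $Y$ on $[\sigma,T]$ gives
$$\mathbb E'm_n(\sigma)\ge\mathbb E'f_n(X_T)-C=-C .$$
Applying (9) to $X$ on $[0,\sigma]$ gives
$$\mathbb E'm_n(\sigma)\le\mathbb E'\psi_n(\sigma,X_\sigma)\le\mathbb E'[\psi_n(0,X_0)+\Lambda(X)]=\delta_n'.$$
So $|\mathbb E'm_n(t\wedge\tau)|\le C$ for all $t\le T'$.

Choose $t$ where the continuous function $|m_n|$ attains its maximum $M_n$ on $[0,T']$. Then
$$|\mathbb E'm_n(t\wedge\tau)|\ge\tfrac34M_n-\tfrac14M_n.$$
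This proves (11) for every large $R$.

**Step 3: integral bounds.** By (11) for the radius $3R$, there is $C_1$ with $\psi_n+C_1\ge0$ on $[0,T']\times\bar B_{3R}$. Let $p_t(x,y)$ be the transition density of Brownian motion killed on leaving $B_{3R}$. Apply (9) to $x+W$, stopped at $t$ or at its exit from $B_{3R}$, and discard the nonnegative boundary term. For $0<t\le T'$ and $x\in B_{3R}$ we obtain
$$\int_{B_{3R}}p_t(x,y)\big(\psi_n(t,y)+C_1\big)\,dy\le\psi_n(0,x)+C.\tag{12}$$

Take $x=y_n(0)$. The right side is bounded by (11). For each $\varepsilon>0$, the kernel has a positive lower bound on $[\varepsilon,T']\times\bar B_R\times\bar B_R$. Thus Lemma 2 applies with $I=(0,T)$.

In case (ii), taking $\mathbb E'$ in (10) gives $\psi_n(0,x)\le C(1+|x|)$. Integrate (12) over $x\in B_{2R}$. By symmetry of the kernel,
$$\int_{B_{2R}}p_t(x,y)\,dx\ge\mathbb P\Big(\sup_{s\le T}|W_s|<R\Big)>0\qquad(y\in B_R,\ 0<t\le T').$$
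So the integral bound is uniform down to $t=0$, and Lemma 2 applies with $I=[0,T)$.

**Step 4: identification.** Let $\psi$ be a subsequential limit. By (9), under the original measure,
$$\mathbb E\int_0^TG\big(t,X_t,\beta_t,\nabla\psi_n(t,X_t)\big)\,dt\le\delta_n .$$
By Fatou's lemma the gap for $\psi$ vanishes almost everywhere. This is (1), or equivalently
$$\nabla\psi(t,X_t)=\nabla_uL(t,X_t,\beta_t)\qquad dt\otimes d\mathbb P\text{-a.e.}\tag{13}$$

The drift in (1) is locally bounded on $(0,T)\times\mathbb R^d$. Girsanov's theorem on $[t/2,t]$, applied up to the exit from an arbitrarily large ball, shows that $X_t$ has full support for $0<t<T$. Thus (13) determines the continuous function $\nabla\psi$ everywhere, and (HJB) then determines $\partial_t\psi$.

This proves uniqueness up to a constant. Together with compactness, it gives convergence of the whole sequence $\psi_n-\psi_n(T/2,0)$. ∎

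## 6. Proofs of Theorems B and C

**Proof of Theorem B.** By Theorem A, there are an optimal pair $(V,X)$ and a maximizing sequence $f_n$. Take any such pair and sequence, and put
$$\eta_n=\phi_{f_n}(V)+V\cdot X_0-\psi_n(0,X_0)\ge0.$$
Then (10) holds, and
$$\mathsf B(\mu,\nu)-D(f_n)=\delta_n+\mathbb E\eta_n.$$
Both terms on the right are nonnegative, so both tend to $0$. Proposition 4(ii) gives a limit $\psi$. By its definition, $\psi$ does not depend on the optimal pair. By the uniqueness statement, it does not depend on the sequence. This proves parts 1 and 2.

Pass to the limit in (10) along a subsequence with $\eta_n\to0$ almost surely. We get
$$X_0\in\operatorname*{argmax}_x\{\psi_0(x)-V\cdot x\}\quad\text{a.s.}\tag{14}$$
Hence $\psi_0$ has an affine majorant, $k$ is finite, $X_0\in\Gamma$, and $V=\nabla\psi_0(X_0)$. At a point of $\Gamma$, every supporting plane of $k$ touches $\psi_0$ from above. So $k$ is differentiable there and $\nabla k=\nabla\psi_0$. This proves part 3.

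By (14), $k_*(V)$ is finite and $X_0$ is a supergradient of $k_*$ at $V$. A concave function is differentiable almost everywhere on its domain. If $\mu$ has a density, it follows that $X_0=\nabla k_*(V)$.

Conversely, suppose $V'\sim\mu$, $X_0'=\nabla k_*(V')$, and $X'$ solves (1). Then $(V',X'_0)$ has the law of $(V,X_0)$, so $V'=\nabla\psi_0(X_0')$. The drift in (1) is continuous on $[0,T)\times\mathbb R^d$, so (F2) applies for every $T'<T$. Thus $(V',X')$ has the law of $(V,X)$ and is optimal.

Finally, the points $x\in\Gamma$ with $\nabla\psi_0(x)=v$ are exactly the maximizers of $\psi_0(x)-v\cdot x$. For $\mu$-almost every $v$ there is exactly one, namely $\nabla k_*(v)$. The area formula for the $C^1$ map $\nabla\psi_0$ gives, for Borel $E$,
$$\int_{E\cap\Gamma}m(\nabla\psi_0)\,|\det D^2\psi_0|\,dx=\mu\{v:\nabla k_*(v)\in E\}.$$
Since $D^2\psi_0\le0$ on $\Gamma$, this is the stated density. ∎

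**Proof of Theorem C.** The function $\rho\mapsto\mathsf C(\nu_0,\rho)$ is convex and weakly lower semicontinuous. By (8) and the optimal feedback, its conjugate at $f\in C_b^\infty$ is $\int\Psi_f(0,\cdot)\,d\nu_0$. As in [MT], the Fenchel–Moreau theorem gives (2) with $f\in C_b^\infty$. By (9), enlarging the class to $\mathcal G\cap L^1(\nu)$ does not change the supremum.

An optimizer $X$ exists by (F1). Proposition 4(i) applies to every optimizer and every maximizing sequence, and as above it gives a single $\psi$. It remains to prove uniqueness in law. For this we must control the drift near $t=0$.

Fix $T'<T$, $t\in(0,T']$ and $|h|\le1$. Apply (9) and (5) to $Y_s=X_s+h(T-s)/(T-t)$. This gives
$$\psi_n(t,X_t+h)\ge\psi_n(t,X_t)-\gamma_n-C|h|N_t,$$
where $C$ does not depend on $t$, $h$ or $n$, and
$$N_t=\mathbb E[T+\Lambda(X)\mid\mathcal F_t],\qquad\gamma_n=\psi_n(t,X_t)-\mathbb E\Big[f_n(X_T)-\int_t^TL(s,X_s,\beta_s)\,ds\ \Big|\ \mathcal F_t\Big].$$
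By (9), $\gamma_n\ge0$ and $\mathbb E\gamma_n\le\delta_n$. Let $n\to\infty$, and then let $h\to0$ through rational vectors. We obtain $|\nabla\psi(t,X_t)|\le CN_t$ almost surely.

The martingale $N$ is almost surely bounded over rational times. By continuity,
$$\sup_{0<t\le T'}|\nabla\psi(t,X_t)|<\infty\quad\text{a.s.}$$
The drift of every optimizer is therefore pathwise bounded on $(0,T']$, and (F2) gives uniqueness in law. ∎

## 7. Proof of Theorem D

### 7.1 Attainment for growth at most quadratic

Here $H\ge c|z|^{r'}-C$ with $r'\ge2$. Young's inequality and the lower bound on $L$ give a constant $\kappa$ such that
$$\tfrac12|z|^2\le\kappa\,\big(G(t,x,u,z)+1+L(t,x,u)\big).$$
Let $f\in C_b^\infty$, let $Y$ be a controlled process with $Y_0=x$, and put $M=\int\nabla\Psi_f(s,Y_s)\cdot dW_s$. Combine (8) with $\mathbb E\exp(\lambda M_T-\frac{\lambda^2}2\langle M\rangle_T)\le1$. For $0<\lambda\le1/\kappa$ this gives
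$$\mathbb E\exp\Big(\lambda\big[f(Y_T)-\Psi_f(0,x)-\Lambda(Y)\big]-\kappa\lambda^2\big[T+\Lambda(Y)\big]\Big)\le1.\tag{15}$$
By Lemma 3 and Fatou's lemma, (15) holds for all $f\in\mathcal G$.

Let $(V,X)$ be optimal, and take a maximizing sequence normalized so that $\psi_n=\Psi_{f_n}\to\psi$. Since $X_0\in L^r$, the process $Y_t=X_t-(1-t/T)X_0$ has finite expected action. It starts at $0$ and ends at $X_T$.

By (15), $f_n(X_T)\le Z+R_n$, where $Z$ is a fixed integrable variable and $\mathbb Ee^{R_n/\kappa}\le1$. So $(f_n^+)$ is uniformly integrable in $L^1(\nu)$. Also $\phi_{f_n}\ge\psi_n(0,0)\ge-C$, so
$$\int f_n\,d\nu=D(f_n)+\int\phi_{f_n}\,d\mu\ge-C.$$
Thus $(f_n)$ is bounded in $L^1(\nu)$.

Komlós' theorem [K] states that a bounded sequence in $L^1$ has a subsequence whose Cesàro means converge almost everywhere to an integrable function. Choose such a subsequence with, in addition, $\int f_n\,d\nu\to\alpha$. Let $f$ be the limit of the means where it exists and is finite, and $-\infty$ elsewhere. Uniform integrability of the positive parts gives $\int f\,d\nu\ge\alpha$.

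By convexity of the exponential and Fatou's lemma, (15) holds for this $f$ with $\psi_0(x)$ in place of $\Psi_f(0,x)$. Jensen's inequality and $\lambda\to0$ give $\Psi_f(0,\cdot)\le\psi_0$. Hence $\phi_f\le\liminf\phi_{f_n}$, and Fatou's lemma gives
$$\int\phi_f\,d\mu\le\alpha-\mathsf B(\mu,\nu).$$
So $D(f)\ge\mathsf B(\mu,\nu)$, and equality follows from (3). ∎

### 7.2 Non-attainment for $p>2$

Now $H=|z|^q/q$ with $q=p/(p-1)\in(1,2)$. Choose $a$ with $\operatorname{supp}\mu\subset\bar B_{a-1}$, and put
$$g(x)=-a\sqrt{1+|x|^2},\qquad\lambda_j=2^{j^2},\qquad f_n(x)=g(x)+\sum_{j=1}^n\cos(\lambda_jx_1).$$

**Step 1: the potential.** Let $P_s=e^{s\Delta/2}$, $\psi_n=\Psi_{f_n}$ and $u_n(s)=\psi_n(T-s,\cdot)$. Let $l_n$ be the Lipschitz constant of $f_n$. The definition of $\Psi_{f_n}$ shows that $u_n(s)$ is $l_n$-Lipschitz and that $0\le u_n(s)-P_sf_n\le sl_n^q/q$. Hence Duhamel's formula holds:
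$$u_n(s)=P_sf_n+w_n(s),\qquad w_n(s)=\int_0^sP_{s-\tau}H(\nabla u_n(\tau))\,d\tau .$$
Uniformly in $n$ and $0<s\le T$,
$$\|\nabla P_sf_n\|_\infty\le a+\sum_j\lambda_je^{-\lambda_j^2s/2}\le As^{-1/2}.$$

The function $N_n(s)=\sup_{\tau\le s}\tau^{1/2}\|\nabla u_n(\tau)\|_\infty$ is continuous and vanishes at $0$. The estimate $\|\nabla P_sh\|_\infty\le Cs^{-1/2}\|h\|_\infty$ gives
$$N_n(s)\le A+Cs^{1-q/2}N_n(s)^q.$$
Since $q<2$, continuity forces $N_n\le2A$ on an interval $[0,s_0]$ independent of $n$. For $s\ge s_0$, the Lipschitz constant of $u_n(s)$ does not increase, by translation invariance and the maximum principle. Therefore, on $(0,T]$,
$$\|\nabla u_n(s)\|_\infty\le Cs^{-1/2},\qquad\|\nabla w_n(s)\|_\infty\le Cs^{(1-q)/2},\qquad0\le w_n\le C.\tag{16}$$
In particular, $u_n(s)-g$ is uniformly bounded for $s$ away from $0$. By Lemma 2, a subsequence of $\psi_n$ converges in $C^{0,1}_{\rm loc}([0,T)\times\mathbb R^d)$ to a classical solution $\psi$.

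**Step 2: the optimal pair.** For $|v|\le a-1$, the functions $\psi_n(0,x)-v\cdot x$ and $\psi(0,x)-v\cdot x$ attain their maxima in one fixed ball. Let $V\sim\mu$, and let $X_0$ be a Borel choice of maximizer of $\psi(0,x)-V\cdot x$.

The drift $b=\nabla H(\nabla\psi)$ satisfies $|b(t,x)|\le C(T-t)^{-(q-1)/2}$, which is square integrable in time. Girsanov's theorem gives a solution $X$ of (1) on $[0,T]$, under a measure $\mathbb P$ equivalent to a measure $\mathbb P^0$ under which $X-X_0$ is a Brownian motion independent of $X_0$. Its action is bounded, since $|b|^p\le C(T-t)^{-q/2}$.

Let $\nu$ be the law of $X_T$. It is equivalent to Lebesgue measure. It has all moments, because $X_T-W_T$ is bounded.

By (8),
$$\mathbb E[V\cdot X_0+\Lambda(X)]-D(f_n)=\mathbb E\int_0^TG(t,X_t,b,\nabla\psi_n)\,dt+\mathbb E\big[\phi_{f_n}(V)+V\cdot X_0-\psi_n(0,X_0)\big].$$
Along the subsequence, the first term tends to $0$ by dominated convergence, with majorant $C(T-t)^{-q/2}$. The second tends to $0$ by uniform convergence on the fixed ball. By weak duality, $(V,X)$ is optimal.

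**Step 3: a maximizer would force finite quadratic variation.** Suppose $D(f)=\mathsf B(\mu,\nu)$ for a Borel $f\in L^1(\nu)$. Then $(V,X)$ gives equality in (3). Put
$$\Xi=f(X_T)-\Lambda(X)\in L^1,\qquad M_t=\int_0^t\nabla\psi(s,X_s)\cdot dW_s\quad(t<T).$$
For $R>0$ and $T'<T$, let $\sigma=T'\wedge\inf\{t:|M_t|\ge R\}$ and $h_t=\nabla\psi(t,X_t)\mathbf 1_{t\le\sigma}$. The quantities $h$, $M_\sigma$ and $\langle M\rangle_\sigma$ are bounded.

Under the measure with density $Z_\varepsilon=\exp(\varepsilon M_\sigma-\frac{\varepsilon^2}2\langle M\rangle_\sigma)$, the process $X$ has drift $b+\varepsilon h$, and the law of $(V,X_0)$ is unchanged. By (3), the function
$$\varepsilon\mapsto\mathbb E\Big[Z_\varepsilon\Big(f(X_T)-\int_0^TL(b+\varepsilon h)\,dt\Big)\Big]$$
is maximal at $\varepsilon=0$. Differentiating and using $\nabla L(b)=\nabla\psi$, we find
$$\mathbb E[\Xi M_\sigma]=\mathbb E\langle M\rangle_\sigma=\mathbb EM_\sigma^2 .$$
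It follows that
$$\mathbb P\Big(\sup_{t\le T'}|M_t|\ge R\Big)\le R^{-2}\,\mathbb EM_\sigma^2\le\mathbb E|\Xi|/R.$$
Letting $T'\to T$ and $R\to\infty$ shows that $M$ is almost surely bounded on $[0,T)$. A continuous local martingale with bounded paths has finite quadratic variation. Thus
$$\int_0^T|\nabla\psi(t,X_t)|^2dt<\infty\tag{17}$$
almost surely under $\mathbb P$, and hence under $\mathbb P^0$.

**Step 4: contradiction.** Put
$$I_j=\int_{\lambda_j^{-2}}^{2\lambda_j^{-2}}|\partial_1\psi(T-s,X_{T-s})|^2\,ds .$$
By (16), the $I_j$ are uniformly bounded. By (17), they tend to $0$ almost surely. So $\mathbb E^0I_j\to0$.

On the other hand, uniformly in $x$ and $\theta\in[1,2]$,
$$\lambda_j^{-1}\partial_1\psi(T-\theta\lambda_j^{-2},x)=-e^{-\theta/2}\sin(\lambda_jx_1)+o(1).$$
Indeed, $g$ contributes $O(\lambda_j^{-1})$, and the Duhamel term contributes $O(\lambda_j^{q-2})$ by (16). The other frequencies contribute at most
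$$\sum_{i\ne j}(\lambda_i/\lambda_j)\,e^{-(\lambda_i/\lambda_j)^2/2}\to0.$$
Under $\mathbb P^0$, the mean of $\sin^2(\lambda_jX_t^1)$ tends to $\frac12$, uniformly for $t\ge T/2$. Hence
$$\mathbb E^0I_j\to\tfrac12\int_1^2e^{-\theta}\,d\theta>0,$$
a contradiction. ∎

Steps 3 and 4 show that no terminal reward in $L^1(\nu)$ makes $X$ optimal among processes with the same initial law. So the same example also rules out an integrable maximizer in the fixed-end dual problem.
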